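\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\vol}{\operatorname{vol}}

\title{Online Demand Scheduling with Failovers:\\ A Short Proof of Sublinear Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Demand Scheduling with Failover, each arriving demand must be placed on two of $m$ devices, in a way that survives the failure of any one device. For i.i.d.\ demands from an unknown distribution, Mellou, Molinaro and Zhou gave a polynomial-time algorithm whose regret is $O(\opt^{5/6}\log\opt)$ with probability $1-O(\frac1m)$.

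We give a short, self-contained proof of this theorem. It yields the stronger bound $O(\opt^{2/3}\log^{4/3}\opt)$, with constants that do not depend on the distribution. The algorithm takes one sample, fixes one layout of the devices, and fills it greedily. We also give a brief proof of their worst-case theorem, with the ratio $\frac12-O(m^{-1/3})$ improved to $\frac12-O(\frac1m)$.
\end{abstract}

\section{Introduction}

A rack of servers in a data center draws power from two devices, so that it keeps running when one of them breaks. The surviving device must then carry the whole rack. Mellou, Molinaro and Zhou~\cite{MMZ} formalized the resulting placement task as \emph{Online Demand Scheduling with Failover} (\textsc{Failover}).

An instance has $m$ devices and a failover capacity $B\ge1$. Demands with sizes in $[0,\sigma]$, where $\sigma:=\min\{1,\frac B2\}\ge\frac12$, are revealed one at a time. Each is placed permanently on a pair of devices. Write $L_{uv}$ for the total size on the pair $uv$, and $L_u:=\sum_{v\ne u}L_{uv}$. An assignment is \emph{feasible} if every device $u$ satisfies:
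\begin{enumerate}
\item (Nominal constraint) $L_u\le 1$.
\item (Failover constraint) $L_u+\max_{v\neq u}L_{uv}\le B$.
\end{enumerate}
No demand may be skipped, so an algorithm places a prefix of the input. Its \emph{utilization} $\alg$ is the \emph{volume} of that prefix, meaning its total size, which we denote by $\vol(\cdot)$. The benchmark $\opt$ is the volume of the longest prefix that has a feasible assignment. Each demand loads two devices, so $\opt\le\frac m2$.

\begin{example}\label{ex}
Let $B=1$. A device can carry the sizes $0.3,\,0.2,\,0.2$ only if they lie on three different pairs. To give many devices this load, split the edges of $K_{3,3}$ into three perfect matchings. Put demands of size $0.3$ on the first matching and demands of size $0.2$ on the other two. All six devices then meet the Failover constraint with equality.
\end{example}

\subsection{Our results}

The paper~\cite{MMZ} proves one theorem for adversarial inputs and one for stochastic inputs. We reprove both in stronger form.\footnote{All constants hidden in $O(\cdot)$ are absolute. In bounds, $\log\opt$ is read as $\log\max\{\opt,2\}$.} The first, \cite[Theorem~1]{MMZ}, gives competitive ratio $\frac12-O(m^{-1/3})$.

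\begin{thm}\label{thm:worst}
\textsc{Failover} has a deterministic polynomial-time online algorithm with $\alg\ge(\frac12-\frac{12}m)\opt$ on every input.
\end{thm}

Our main subject is the \emph{stochastic model}. Here the sizes are i.i.d.\ from a distribution $\mu$ on $[0,\sigma]$, and the algorithm knows neither $\mu$ nor the number of demands. For this model, \cite[Theorem~2]{MMZ} gives $\alg\ge\opt-O(\opt^{5/6}\log\opt)$ with probability $1-O(\frac1m)$.

\begin{thm}\label{thm:stoch}
In the stochastic model, \textsc{Failover} has a deterministic polynomial-time online algorithm such that, with probability $1-O(\frac1m)$,
\[
\alg\;\ge\;\opt-O\big(\opt^{2/3}\log^{4/3}\opt\big).
\]
\end{thm}

Besides lowering the exponent, Theorem~\ref{thm:stoch} is uniform in $\mu$, whereas the constants in the earlier analysis depend on $\mu$. The proof uses two outside results, both classical:
\begin{itemize}
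\item \textbf{Ville's inequality}~\cite{Ville}. A nonnegative supermartingale $(M_t)$ with $M_0=1$ satisfies $\Pr(\sup_t M_t\ge\lambda)\le1/\lambda$ for all $\lambda>0$.
\item \textbf{The knapsack FPTAS}~\cite{IK}. For a 0/1 knapsack instance, a solution with at least $1-\e$ times the optimal profit can be found in time polynomial in the input size and $1/\e$.
\end{itemize}

\subsection{Technical Overview}

\paragraph{Online Worst-Case {\normalfont(Section~\ref{sec:worst})}.}
A ratio of $\frac12$ only requires devices to be half full. Four size classes are enough for this, and a greedy rule leaves only a constant number of devices underused.

\paragraph{Online Stochastic Arrivals {\normalfont(Section~\ref{sec:stoch})}.}
The algorithm of~\cite{MMZ} runs logarithmically many rounds, each made of doubling phases. Every phase rounds a configuration LP, pairs up the resulting configurations, and applies the Rhee--Talagrand matching theorem. The analysis also needs a convergence theorem for the minimum number of devices, to show that packing the phases separately wastes little.

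We instead describe demands by a \emph{profile}, which records how many of them reach each size threshold. A layout of the devices, called a template, has a profile of the same kind. Three lemmas then give the theorem.
\begin{enumerate}
\item A greedy rule places any sequence whose profile lies slightly below that of the template. Templates consist of blocks as in Example~\ref{ex}, so no configurations have to be paired up.
\item Multiplicative weights finds a template whose profile nearly covers that of the optimal prefix (Section~\ref{sec:plan}). It chooses one block per iteration, so there is no fractional solution to round and no grouping of sizes.
\item The profile of every prefix is close to a multiple of the profile of a short initial sample (Section~\ref{sec:sample}).
\end{enumerate}
Profiles are additive. We can therefore compare the template directly with the average device of the optimal assignment, and this averaging takes the place of the convergence theorem.

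\subsection{Related work}

The closest work is~\cite{MMZ}, which contains the only earlier proofs of these theorems that we know. We take four ideas from it: the ``sum plus maximum'' condition on configurations, the use of a separate pair for each large demand, the search for a configuration by guessing its largest element, and the bound on $\opt$ in Section~\ref{sec:worst}. Its theorems on offline device minimization are neither used nor reproved here. A richer model of rack placement is studied in~\cite{Baxi}.

Packing new items into a model built from earlier ones is an idea of Rhee and Talagrand~\cite{RT}; see also~\cite{LL}. Our filling rule adapts the blueprint packing of Ayyadevara, Dabas, Khan and Sreenivas~\cite{ADKS}, in which a large item takes the smallest placeholder that fits and small items use the leftover room. Replicating a predicted packing appears in~\cite{AKS}. Cyclic and grid layouts in which two servers share at most one item are familiar from fault-tolerant bin packing~\cite{DKL,MDK,LT,KN}.

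The multiplicative weights argument is the standard one for covering problems~\cite{PST,AHK}, used as in Young~\cite{Young} to produce an integral solution directly. The exponential supermartingale in Section~\ref{sec:sample} is also standard~\cite{HRMS}.

\section{\textsc{Failover} in the Online Worst-Case Model}\label{sec:worst}

This section proves Theorem~\ref{thm:worst}. The later sections do not depend on it.

\subsection{Algorithm}

Let $\beta:=\min\{\frac12,\frac B3\}\ge\frac13$, and call a demand \emph{big} if its size exceeds $\beta$. The other demands form three classes, with sizes in $(\frac14,\beta]$, $(\frac18,\frac14]$ and $[0,\frac18]$. Each class has its own devices, and such a device is \emph{open} while its load is at most $\frac12$.
\begin{enumerate}
\item A big demand takes two unused devices for itself.
\item Any other demand goes on a pair $uv$ of open devices of its class with $L_{uv}\le\frac18$. While there is no such pair, add one unused device to the class.
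\item Stop when a step needs more unused devices than remain.
\end{enumerate}

\subsection{Analysis}

A big demand is feasible on its own pair. In the first class a device gets at most two demands, on different pairs, and $2\beta\le1$ and $3\beta\le B$. In the other two classes $L_{uv}\le\frac14$ and $L_u\le\frac34$. So the assignment is feasible.

We may assume that $m\ge24$ and that the algorithm stops early, having placed $q$ big demands. Put $U:=\frac12(m-2q)+2\beta q$, and note that $U\ge\frac m3$.

\paragraph{Value of $\alg$.} Just before a class gains a device, any two of its open devices share a load above $\frac18$. An open device has at most three such partners. Hence a class never has more than five open devices. At most one device is unused at the end, so all but $16$ of the $m-2q$ devices without a big demand have load above $\frac12$. Summing the loads gives $2\,\alg\ge U-8$.

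\paragraph{Value of $\opt$.} If $\beta=\frac12$, then $\opt\le\frac m2=U$. Otherwise $B=3\beta$. A device carrying a big demand then has load below $B-\beta=2\beta$, so it carries only one. The optimal prefix contains our $q$ big demands, so $2\,\opt\le 2q\cdot2\beta+(m-2q)=2U$.

\medskip
Thus $\alg\ge\frac U2-4\ge(\frac12-\frac{12}m)U\ge(\frac12-\frac{12}m)\opt$, which proves Theorem~\ref{thm:worst}.

\section{Sublinear Additive Regret in the Stochastic Model}\label{sec:stoch}

We assume that $m$ exceeds a suitable absolute constant, since otherwise the probability bound in Theorem~\ref{thm:stoch} is vacuous. Set $D:=\lfloor(m/\ln m)^{1/3}\rfloor$ and $\e:=1/D$. Then
\begin{equation}\label{eq:par}
\e\le\tfrac14,\qquad \ln m\le\e^3m,\qquad \e^2m\ge3,\qquad D<\e m.
\end{equation}
A demand is \emph{large} if its size exceeds $\e$, and \emph{small} otherwise. A \emph{level} is a number $x\in\{0\}\cup(\e,\sigma]$.

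\begin{definition}[Profile]
For a collection $P$ of demands, let $d_0(P)$ be the volume of its small demands. For a level $x>0$, let
\[
d_x(P):=x\cdot\#\{s\in P:s\ge x\}.
\]
The \emph{levels of $P$} are $0$ and the sizes of its large demands.
\end{definition}

Each $d_x$ is additive over demands, and a demand of size $s$ contributes between $0$ and $s$ to it.

\begin{definition}[Configuration]
A \emph{configuration} is a multiset $C$ of numbers in $(\e,\sigma]$ whose \emph{room}
\[
r(C):=\min\{1,\,B-\max C\}-\vol(C)
\]
is nonnegative, where $\max\emptyset:=0$. Its profile is $h_0(C):=r(C)$ and $h_x(C):=x\cdot\#\{c\in C:c\ge x\}$ for levels $x>0$. All these values lie in $[0,1]$.
\end{definition}

A configuration $C=\{c_1,\dots,c_k\}$ has $k<D$ entries. Its \emph{block} consists of $2D$ devices $u_i,v_i$ with $i\in\mathbb Z_D$. For each $i$ and each $j\le k$, the pair $u_iv_{i+j}$ is a \emph{slot} of size $c_j$. These pairs are all distinct. The block has $D$ slots for each entry of $C$, and the slots at any one device have exactly the sizes in $C$.

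A \emph{template} $T$ is a list of configurations, laid out on disjoint blocks. It occupies $2D|T|$ devices, and its profile is
\[
H_x(T):=D\sum_{C\in T}h_x(C).
\]
So for $x>0$, $H_x(T)$ is $x$ times the number of slots of size at least $x$. Also, $2H_0(T)$ is the total room of all the devices.

\subsection{Algorithm}

\paragraph{$\Fill(T)$.} Call a device of $T$ with configuration $C$ \emph{open} if its small demands have volume at most $r(C)-3\e$.
\begin{itemize}
\item A large demand goes into a smallest empty slot whose size is at least its own.
\item A small demand goes on any pair $uv$ of open devices that is not a slot and has $L_{uv}\le\e$. The two devices may lie in different blocks.
\end{itemize}
The procedure stops if the applicable rule offers no position.

\paragraph{The reserve.} For each integer $k\ge0$ with $\sigma2^{-k}>\e$, let $C^{(k)}$ consist of $2^k$ copies of $\sigma2^{-k}$. This is a configuration, because $\sigma\le1$ and $2\sigma\le B$. The \emph{reserve} $T_0$ is the template with $\lceil80\e^2m\rceil$ copies of each $C^{(k)}$ and of the empty configuration. It occupies $O(\e m\log m)$ devices.

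For a level $x>0$, the largest $k$ with $\sigma2^{-k}\ge x$ gives $h_x(C^{(k)})=x2^k>\frac\sigma2\ge\frac14$. Also $h_0(\emptyset)=1$. Therefore
\begin{equation}\label{eq:reserve}
H_x(T_0)\ge20\e m\qquad\text{at every level }x.
\end{equation}

\paragraph{SampleAndFill.} Let $R:=\lfloor\frac m{2D}\rfloor-2|T_0|$, which is positive for large $m$.
\begin{enumerate}
\item Run $\Fill$ on one copy of $T_0$ until the demands seen have volume at least $\e m$. These demands are the \emph{sample} $A$. Put $\rho_x:=d_x(A)/\vol(A)\in[0,1]$.
\item Compute from $A$ a template $T_1$ with $R$ configurations, using Lemma~\ref{lem:plan} below.
\item On unused devices, lay out the template $T$ formed by $T_1$ and a second copy of $T_0$. Run $\Fill(T)$ on the remaining demands.
\end{enumerate}
By the choice of $R$, at most $m$ devices are used. The fraction of the devices given to $T_1$ is
\[
\theta:=\frac{2DR}m=1-O(\e\log m).
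\]

\subsection{Analysis}

We state the three lemmas and derive the theorem from them. Only the third involves probability.

\begin{lemma}[Filling]\label{lem:fill}
Let $T$ be a template on at most $m$ devices. Then $\Fill(T)$ keeps the assignment feasible. It places all of a sequence $Q$ if $d_x(Q)\le H_x(T)-2\e m$ at every level $x$ of $Q$.
\end{lemma}

\begin{lemma}[Planning; Section~\ref{sec:plan}]\label{lem:plan}
From $A$ one can compute in polynomial time a template $T_1$ with $R$ configurations and the following property. Let $P^*$ be any collection of demands that has a feasible assignment to $m$ devices and satisfies $d_x(P^*)\ge\rho_x\vol(P^*)-7\e m$ at every level $x$ of $A$. Then
\[
H_x(T_1)\ge\theta\rho_x\vol(P^*)-11\e m\qquad\text{at every level }x.
\]
\end{lemma}

\begin{lemma}[Sampling; Section~\ref{sec:sample}]\label{lem:sample}
Let $\bar P$ be the longest prefix of the input with volume at most $m$. With probability at least $1-\frac1m$, either the input has volume below $\e m$, or
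\[
|d_x(P)-\rho_x\vol(P)|\le7\e m\qquad\text{for every prefix $P$ of $\bar P$ and every level $x$ of $\bar P$.}
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
The algorithm runs in polynomial time, and its assignment is feasible by Lemma~\ref{lem:fill}. The demands of Step~1 have volume at most $\e m+1\le18\e m$, so by~\eqref{eq:reserve} and Lemma~\ref{lem:fill} they are all placed. If the input has volume below $\e m$, then $\alg=\opt$. Otherwise $\opt\ge\e m$, and we assume that the estimates of Lemma~\ref{lem:sample} hold.

Both $A$ and the optimal prefix $P^*$ are prefixes of $\bar P$, so Lemma~\ref{lem:plan} applies to $P^*$. Let $P$ be the longest prefix of the input with $\vol(P)\le\theta\,\opt$, and let $Q$ be its part after the sample. At every level $x$ of $Q$,
\[
d_x(Q)\;\le\;d_x(P)\;\le\;\theta\rho_x\opt+7\e m\;\le\;H_x(T_1)+18\e m\;\le\;H_x(T)-2\e m.
\]
The last three inequalities are Lemma~\ref{lem:sample}, Lemma~\ref{lem:plan} and~\eqref{eq:reserve}, in that order. By Lemma~\ref{lem:fill}, Step~3 places all of $Q$. Since sizes are at most $1$, we get $\alg\ge\vol(P)\ge\theta\,\opt-1$, and so
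\[
\opt-\alg\;\le\;O(\e\log m)\cdot\opt+1\;=\;O\big(m^{-1/3}\log^{4/3}m\big)\cdot\opt+1.
\]
As $m^{2/3}\le\e m\le\opt\le m$, this is $O(\opt^{2/3}\log^{4/3}\opt)$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:fill}}

\paragraph{Feasibility.} Let $u$ be a device with configuration $C$. Both constraints at $u$ follow from $L_u+\max_vL_{uv}\le\vol(C)+r(C)+\max C\le B$ and $L_u\le\vol(C)+r(C)\le1$, which we now check. If $u$ has no small demand, then $L_u\le\vol(C)$ and $\max_vL_{uv}\le\max C$. Otherwise its small demands have volume at most $r(C)-2\e$, and every pair that is not a slot has load at most $2\e$. Then $L_u\le\vol(C)+r(C)-2\e$ and $\max_vL_{uv}\le\max C+2\e$.

\medskip
It remains to show that if $\Fill(T)$ stops at a demand $s$ of $Q$, then the hypothesis on $Q$ fails.

\paragraph{Case 1: $s$ is large.} Let $z$ be the largest size of an empty slot, or $z=\e$ if there is none. Then $z<s$. Every slot larger than $z$ is occupied. Its occupant is also larger than $z$, since a large demand of size at most $z$ would have preferred the empty slot of size $z$. Let $x>z$ be the smallest size among these occupants and $s$. All slots of size at least $x$ hold demands of size at least $x$, and $s$ is one more such demand. So $d_x(Q)>H_x(T)$, and $x$ is a level of $Q$.

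\paragraph{Case 2: $s$ is small.} Any two open devices are joined either by a slot, whose size exceeds $\e$, or by small demands of volume above $\e$. At each device, the slot sizes and the small demands add up to at most $1$. Hence at most $D$ devices are open. Every other device has filled all but $3\e$ of its room. Each small demand is counted at two devices, so
\[
2d_0(Q)\;\ge\;2H_0(T)-3\e m-D\;>\;2H_0(T)-4\e m.
\]
This contradicts the hypothesis at level $0$. \qed

\section{Offline Computation of the Template}\label{sec:plan}

This section proves Lemma~\ref{lem:plan}. Let $X$ be the set of sizes of the large demands in $A$, and let $I:=\{0\}\cup X$. Since $\vol(A)\le\e m+1$, we have $|I|\le m^2$. Let $\mathcal C$ be the family of configurations with entries in $X$. For a probability vector $p$ on $I$, write $p\cdot h(C):=\sum_{x\in I}p_xh_x(C)$, and define $p\cdot\rho$ likewise. Fix $P^*$ as in the lemma and put $\alpha^*:=2\vol(P^*)/m\in[0,1]$. The procedure will use neither $P^*$ nor $\alpha^*$.

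Here and in Section~\ref{sec:sample} we use the elementary inequality
\begin{equation}\label{eq:exp}
e^{y-y^2}\le1+y\qquad\text{for }|y|\le\tfrac12.
\end{equation}

\subsection{Choosing one configuration}

\begin{claim}\label{cl:exists}
For every $p$, some $C\in\mathcal C$ has $p\cdot h(C)\ge\alpha^*\,p\cdot\rho-14\e$.
\end{claim}

\begin{proof}
Take a feasible assignment of $P^*$, and let $P_u$ be the demands at device $u$. The two constraints imply $\vol(P_u)\le\min\{1,B-\max P_u\}$. Form $C_u$ by rounding each large demand of $P_u$ down to an element of $X$, discarding it if no such element exists. Then $r(C_u)\ge d_0(P_u)$, so $C_u\in\mathcal C$. Also $h_x(C_u)=d_x(P_u)$ for $x\in X$. Each demand lies on two devices, so for every $x\in I$,
\[
\frac1m\sum_uh_x(C_u)\;\ge\;\frac2m\,d_x(P^*)\;\ge\;\alpha^*\rho_x-14\e.
\]
Average these inequalities with weights $p_x$ and take the best $u$.
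\end{proof}

\begin{claim}\label{cl:find}
Given $p$, one can find in polynomial time a $C\in\mathcal C$ that maximizes $p\cdot h(C)$ up to an additive $\e$.
\end{claim}

\begin{proof}
Let $\pi(c):=\sum_{x\in X,\,x\le c}p_xx-p_0c$. Then $\pi(c)\le c$ and
\[
p\cdot h(C)=p_0\min\{1,B-\max C\}+\sum_{c\in C}\pi(c).
\]
For each $b\in I$, form a knapsack instance of capacity $\min\{1,B-b\}$. It has $D$ items of size $c$ and profit $\pi(c)$ for every $c\in X$ with $c\le b$ and $\pi(c)>0$. Each solution is a configuration $C\in\mathcal C$, and $p\cdot h(C)$ is at least its profit plus $p_0\min\{1,B-b\}$.

If $C^*$ maximizes $p\cdot h$, then its entries of positive profit form a solution for $b=\max C^*$. No solution has profit above $1$, so the FPTAS loses at most $\e$. We return the best configuration found over all $b$.
\end{proof}

\subsection{Assembling the template}

Start with weights $w_x=1$ for $x\in I$. For $i=1,\dots,R$:
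\begin{enumerate}
\item Let $p$ be proportional to $w$, and choose $C_i$ by Claim~\ref{cl:find}.
\item Let $\alpha_i$ be the largest $\alpha\in\{0,\e,2\e,\dots,1\}$ with $\alpha\,p\cdot\rho-p\cdot h(C_i)\le15\e$.
\item Put $g_{i,x}:=\alpha_i\rho_x-h_x(C_i)\in[-1,1]$, and multiply each $w_x$ by $1+\e g_{i,x}$.
\end{enumerate}
The output is $T_1:=(C_1,\dots,C_R)$. The running time is polynomial.

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
By the two claims, every $\alpha\le\alpha^*$ satisfies the inequality in Step~2. Hence $\alpha_i\ge\alpha^*-\e$. By the choice of $\alpha_i$, each iteration multiplies the total weight by $1+\e\sum_xp_xg_{i,x}\le e^{15\e^2}$. Using~\eqref{eq:exp}, the final weight of any $x\in I$ therefore satisfies
\[
\exp\Big(\e\sum_ig_{i,x}-\e^2R\Big)\;\le\;w_x\;\le\;m^2e^{15\e^2R}.
\]
Take logarithms and multiply by $D/\e$. Since $DR\le\frac m2$ and $\ln m\le\e^3m$,
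\[
D\sum_ig_{i,x}\;\le\;16\e DR+\frac{2\ln m}{\e^2}\;\le\;10\e m.
\]
As $DR\alpha^*=\theta\vol(P^*)$, it follows that
\[
H_x(T_1)\;=\;D\sum_i(\alpha_i\rho_x-g_{i,x})\;\ge\;DR(\alpha^*-\e)\rho_x-10\e m\;\ge\;\theta\rho_x\vol(P^*)-11\e m.
\]

Now let $x$ be a level outside $I$. If no element of $X$ exceeds $x$, then $\rho_x=0$ and the bound is trivial. Otherwise let $x'$ be the smallest such element. Then $H_x(T_1)=\frac x{x'}H_{x'}(T_1)$ and $\rho_x=\frac x{x'}\rho_{x'}$, so the bound at $x'$ implies the bound at $x$.
\end{proof}

\section{Accuracy of the Sample}\label{sec:sample}

This section proves Lemma~\ref{lem:sample}. Extend the input to an infinite i.i.d.\ sequence $S_1,S_2,\dots$. We may assume $\E S_1>0$, as otherwise the input has volume $0$ almost surely. Let $\rho^*_x:=\E\,d_x(S_1)/\E S_1\in[0,1]$.

\paragraph{A fixed level.} Fix $x$ and put $Z_j:=d_x(S_j)-\rho^*_xS_j$. Both terms lie in $[0,S_j]$, so $Z_j^2\le S_j\le1$. Also $\E Z_j=0$. By~\eqref{eq:exp}, for either sign,
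\[
\E\exp(\pm\e Z_j-\e^2S_j)\;\le\;\E(1\pm\e Z_j)\;=\;1.
\]
So $\exp\big(\sum_{j\le t}(\pm\e Z_j-\e^2S_j)\big)$ is a supermartingale in $t$. Apply Ville's inequality with $\lambda=m^3$, and recall that $\ln m\le\e^3m$. With probability at least $1-2m^{-3}$,
\begin{equation}\label{eq:fixed}
|d_x(P)-\rho^*_x\vol(P)|\;\le\;\e\vol(P)+3\e^2m\qquad\text{for all prefixes }P.
\end{equation}

\paragraph{Levels taken from the input.} Suppose that large demands have positive probability; otherwise only level $0$ matters. Fix $i$, and let $x$ be the size of the $i$-th large demand. Replace that demand by a fresh draw from $\mu$ conditioned on being large. The sizes of the large demands are i.i.d., and independent of their positions and of the small demands. So the new sequence is i.i.d.\ from $\mu$ and independent of $x$. It therefore satisfies~\eqref{eq:fixed} at level $x$ with probability at least $1-2m^{-3}$.

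Restoring the original demand changes the left side of~\eqref{eq:fixed} by at most $2$ and the right side by at most $1$. Since $3\le\e^2m$, the original sequence then satisfies
\begin{equation}\label{eq:all}
|d_x(P)-\rho^*_x\vol(P)|\;\le\;\e\vol(P)+4\e^2m\qquad\text{for all prefixes }P.
\end{equation}
The prefix $\bar P$ has at most $mD$ large demands. By a union bound over level $0$ and $i\le mD$, inequality~\eqref{eq:all} holds at all levels of $\bar P$ except with probability $2(mD+1)m^{-3}\le\frac1m$.

\paragraph{From the sample to every prefix.} Assume this event, and that the input has volume at least $\e m$. Taking $P=A$ in~\eqref{eq:all} and dividing by $\vol(A)\ge\e m$ gives $|\rho_x-\rho^*_x|\le5\e$. For every prefix $P$ of $\bar P$ we then have
\[
|d_x(P)-\rho_x\vol(P)|\;\le\;\e m+4\e^2m+5\e m\;\le\;7\e m.
\]
This proves Lemma~\ref{lem:sample} and completes the proof of Theorem~\ref{thm:stoch}. \qed

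\end{document}
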